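\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Borel completeness of some superstable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\bp{\par\noindent{\bf Proof.}\quad}
\def\ep{\hfill$\square$\medskip}
\def\ind#1{\mathrel{\downarrow_{#1}}}
\def\tp{{\rm tp}}
\def\stp{{\rm stp}}
\def\acl{{\rm acl}}
\def\dcl{{\rm dcl}}
\def\Cone{{\rm Cone}}
\def\C{{\mathfrak C}}
\def\R{{\cal R}}
\def\bfe{\equiv_{\infty,\aleph_0}}
\def\claim#1{\medskip\noindent{\bf #1}\ }

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
We extend the notions eni-DOP and eni-deep from $\aleph_0$-stable theories to all countable superstable theories, and prove that each implies $\lambda$-Borel completeness for every infinite $\lambda$. When every interpretable group is connected-by-finite we obtain a main gap: a theory with neither property has fewer than $\beth_{\omega_1}$ models up to $L_{\infty,\aleph_0}$-equivalence. Under the same hypothesis, OTOP implies Borel completeness. The hypothesis on groups cannot be deleted from the main gap.
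\end{abstract}

\section{Introduction and Preliminaries}

Laskowski and Shelah \cite{LS} proved that an $\aleph_0$-stable theory that has eni-DOP or is eni-deep is $\lambda$-Borel complete for all infinite $\lambda$. They deduced that these are exactly the $\aleph_0$-stable theories with $I_{\infty,\aleph_0}(T,\lambda)=2^\lambda$ for all $\lambda$. Our purpose is to replace $\aleph_0$-stability by superstability.

The closest work in this direction is that of Laskowski and Ulrich \cite{LU}. They characterize NOTOP among countable superstable theories and show that it makes every model atomic over a tree of countable models. We use their characterization in Section~6. We know of no earlier extension of the Borel completeness theorems of \cite{LS} to superstable theories. The proofs in \cite{LS} depend on prime models over sets, on strongly regular types, and on having only countably many types over a countable model. All three can fail here.

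We keep the basic idea of \cite{LS}, which is to store information in the regular types that a model omits. We call a non-orthogonality class {\em eni\/} if each of its regular types is eventually non-isolated. Proposition~\ref{avoid}, a relative of a dichotomy of Tanovi\'c \cite{Tan}, shows that such a class contains a type that can be omitted in a very strong sense. In Section~2 we define a notion of convergence for classes and reduce eni-DOP to a configuration of finite tuples. In Section~3 we build Ehrenfeucht--Mostowski models in which a prescribed set of classes is recognizable. These replace prime models.

The non-structure results are Theorems~\ref{dopthm} and~\ref{deepthm}: {\em every countable superstable theory that has eni-DOP or is eni-deep is $\lambda$-Borel complete for all infinite $\lambda$.} The first rests on a $U$-rank computation, in place of the packing arguments of \cite{LS}. The second reads a tree off from convergence, and does not need the theorem of \cite{ShL} that is quoted in \cite{LS}.

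Sections~6 and~7 concern the converse. There we assume that every interpretable group is connected-by-finite. This holds if $T$ is $\aleph_0$-stable, and also if $T$ interprets no infinite group. For such theories, Corollary~\ref{otop} says that OTOP implies Borel completeness. Theorem~\ref{gap} says that a theory that has neither of our two properties has fewer than $\beth_{\omega_1}$ models up to $\bfe$, in all cardinalities together.

Example~\ref{example} shows that Theorem~\ref{gap} is false without the hypothesis on groups. We have not been able to decide whether every countable superstable theory with OTOP, or with a proper class of $\bfe$-inequivalent models, is Borel complete. By our results, a counterexample must interpret a group with infinitely many definable subgroups of finite index.

\medskip
\centerline{{\bf Throughout, $T$ is countable, complete and superstable.}}

\subsection{Preliminary facts about superstable theories}

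We work in a monster model $\C=\C^{eq}$. Tuples are finite unless we say otherwise, and `almost all' means all but finitely many. An {\em a-model\/} realizes all strong types over its finite subsets. For an a-model $M$, we write $M[c]$ for an a-prime model over $Mc$.

A {\em class\/} is a non-orthogonality class of stationary regular types. The {\em components\/} of a stationary type are the finitely many classes non-orthogonal to it. Two stationary types are orthogonal if and only if they share no component. A type of weight one has a single component, which we call its class. We write $r\not\perp A$ if $r$ is non-orthogonal to a type over $\acl(A)$.

We use the following standard facts freely, along with the Open Mapping Theorem; see \cite{Makkai,Pillay,Shc}, and \cite{Lascar} for (4).

\begin{Fact}\label{facts}
\begin{enumerate}
\item If $A\ind{C}B$, $r\not\perp AC$ and $r\not\perp BC$, then $r\not\perp C$.
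\item If $r\not\perp A$, then $r\not\perp A_0$ for a finite $A_0\subseteq A$, and every automorphism over $\acl(A_0)$ fixes $r$. So if $r\not\perp M$ for an a-model $M$, any tuple can be moved into $M$ by an automorphism fixing $r$.
\item Every stationary type is based and stationary on a finite set. A stationary type of least $R^\infty$-rank among those with component $r$ is regular.
\item If $\omega^\beta$ is the last monomial in the Cantor normal form of $U(q)$, then $q$ is non-orthogonal to a type of rank $\omega^\beta$ and orthogonal to all types of rank $<\omega^\beta$. Types of rank $\omega^\beta$ are regular. Finitely many tuples, each of rank $<\omega^\beta$ over $A$, jointly have rank $<\omega^\beta$ over $A$.
\item Let $M$ be an a-model. A tuple $d$ lies in some $M[c]$ if and only if $c$ dominates $cd$ over $M$. The model $M[c]$ is a-prime over $M$ and finitely many independent realizations of regular types. It realizes every regular $p\in S(M)$ non-orthogonal to $\tp(c/M)$. If $\tp(c/M)$ has weight one, then $M[c]$ is a-prime over $Md$ for every $d\in M[c]\setminus M$.
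\item Over every set $X$ there is an $\ell$-constructible model, which is dominated by $X$ over any model $M\subseteq X$. An a-prime model over $X$ is dominated by $X$ over any a-model $M\subseteq X$.
\item Let $M\subseteq X$ be a model. If $\stp(d/X)\perp M$ or $\tp(d/X)$ is isolated, then $X$ dominates $Xd$ over $M$. If $X\ind{M}Y$, a formula isolating a type over $X$ isolates one over $XY$.
\item If $\{c_i\}$ is independent over $A$ and $B$ is finite, then after deleting finitely many $c_i$, the rest are jointly independent from $B$ over $A$.
\end{enumerate}
\end{Fact}

\subsection{Species of regular types}

The term `always isolated' below is taken from \cite{LU}.

\begin{Definition}{\em
A stationary type $p$ is {\em always isolated\/} if $p|B$ is isolated for every finite $B$ on which $p$ is based and stationary. A class is {\em eni\/} if it contains no always isolated regular type. A stationary regular type $q\in S(b)$ is {\em avoidable\/} if for every finite $B\supseteq b$ there is a model $N\supseteq B$ with $q|B\vdash q|N$.}
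\end{Definition}

By the Open Mapping Theorem, if $p$ is always isolated then $p|\acl(B)$ is isolated for every finite $B$ on which $p$ is based.

Tanovi\'c \cite{Tan} showed that a regular type is either `eventually strongly non-isolated', a condition of almost orthogonality to isolated types, or is non-orthogonal to a NENI type. We need a version that produces a model, even when isolated types are not dense.

\begin{Proposition}\label{avoid}
Every eni class contains an avoidable type.
\end{Proposition}

\bp Suppose the class $t$ contains no avoidable type. Let $p$ have least $R^\infty$-rank $\rho$ among types with component $t$, and let $p$ be based and stationary on $b_0$. In this proof, rank means $R^\infty$.

\claim{Claim 1.} For every finite $b\supseteq b_0$ there are a finite $B\supseteq b$ and $\theta\in p|B$ such that every solution of $\theta$ forks over $B$ with some realization of $p|B$.

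\bp For finite $B\supseteq b$ and $\chi(x,y)$ over $B$, let $Y^B_\chi$ be the set of types $\tp(d/B)$ such that $\chi(x,d)$ is consistent with $p|B$ but is not in $p|Bd$. This set is closed. As $p|b$ is not avoidable, the Omitting Types Theorem gives $B$, $\chi$ and a consistent $\psi(y)$ over $B$ with $[\psi]\subseteq Y^B_\chi$. Choose these with $\psi$ of least rank.

Shrink $\psi$ to a formula over $\acl(B)$ of least $\chi$-rank and multiplicity, and add finitely many algebraic elements to $B$. We obtain $\delta(x)$ over $B$ such that $\chi(c,d)\leftrightarrow\delta(c)$ whenever $\psi(d)$ holds and $c\ind{B}d$. Put
$$\theta(x):=\neg\delta(x)\wedge\exists y(\psi(y)\wedge\chi(x,y)).$$
Then $\theta\in p|B$. Suppose that $\theta(c)$ holds and $p|B\vdash p|Bc$. The formula $\psi'(y):=\psi(y)\wedge\chi(c,y)$ is consistent and $[\psi']\subseteq Y^{Bc}_\chi$. Each of its solutions forks with $c$ over $B$, so $\psi'$ has smaller rank than $\psi$. This is a contradiction. \ep

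Solutions of such a $\theta$ have rank at least $\rho$ over $B$. So, by the Open Mapping Theorem, for every finite $b\supseteq b_0$ there is $\theta_b\in p|b$ all of whose solutions have rank exactly $\rho$ over $b$.

Now fix $B$ and $\theta$ as in Claim~1, with $\theta$ of rank $\rho$. For realizations $c,c'$ of $p|B$, we have $c'\ind{B}c$ if and only if $\theta_{Bc}(c')$ holds, and $\theta_{Bc}$ can be chosen uniformly in $c$. By compactness, forking on $p|B$ is the restriction of a $B$-definable equivalence relation $E$. Let $p^*$ be the type of $c/E$ over $B$. It is a stationary regular type in $t$.

Let $\theta(c')$ hold. By Fact~\ref{facts}(3), $\stp(c'/B)$ is regular. So the realizations of $p|B$ that fork with $c'$ lie in a single $E$-class, which is $f(c')$ for some $B$-definable function $f$. Thus $[\theta]$ is covered by the countably many closed sets `$f(x)$ realizes $p^*$'. One of them has interior. The image under $f$ of a formula inside it is a non-empty $B$-definable set of realizations of $p^*$. Hence $p^*$ is isolated, say by $\zeta(y)$.

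Finally, let $B'\supseteq B$ be finite. Solutions of $\theta\wedge\theta_{B'}$ are independent from $B'$ over $B$. Therefore
$$\zeta(y)\wedge\exists x(\theta(x)\wedge\theta_{B'}(x)\wedge y=x/E)$$
isolates $p^*|B'$. So $p^*$ is always isolated, and $t$ is not eni. \ep

\begin{Definition}{\em
A class $s$ {\em supports\/} a class $r$ if there are a finite $A$ and a tuple $c$ such that $\stp(c/A)$ has weight one and class $s$, $r\perp A$, and $r\not\perp Ac$. A class is {\em eni-active\/} if it is eni or supports an eni class. $T$ is {\em eni-deep\/} if there are eni-active classes $s_0,s_1,\dots$, each supporting the next.}
\end{Definition}

\begin{Lemma}\label{support}
Let $M$ be an a-model with $s\not\perp M$, and let $s$ support $r$.
\begin{enumerate}
\item After moving $r$ by an automorphism fixing $s$, there is $c$ such that $\tp(c/M)$ has weight one and class $s$, $r\perp M$, and $r\not\perp Mc$.
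\item If $r$ is eni-active, then so is $s$. Moreover, there are a finite $A\subseteq M$, a tuple $c\ind{A}M$ of weight one and class $s$ over $M$, and an avoidable $q\in S(Ac)$ with $q\perp M$.
\end{enumerate}
\end{Lemma}

\bp For (1), move $A$ into $M$, and then move $c$ over $\acl(A)$ to be independent from $M$. For (2), apply (1), and apply it again over $M[c]$ if $r$ is not eni. By Fact~\ref{facts}(7) we get an a-model $N$, dominated by $c$ over $M$, and an eni class that is orthogonal to $M$ but not to $N$. Move the domain of an avoidable type of this class into $N$, and add it to $c$. Then choose $A$ by superstability. \ep

Suppose for a moment that $T$ is $\aleph_0$-stable. Every class contains a strongly regular type, so an eni class contains an ENI type in the sense of \cite{LS}. Conversely, let $p$ be ENI. For large finite $B$, the prime model $N$ over $B$ omits $p|B$, so $p|B\vdash p|N$ by strong regularity. Hence $p$ is orthogonal to every always isolated type. So in this case our eni-active classes are those of \cite{LS}, and Theorems~\ref{dopthm} and~\ref{deepthm} include Corollaries 4.13 and 6.10 there.

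\section{eni-DOP and related notions}

\begin{Definition}{\em
A {\em DOP witness\/} for a class $r$ consists of a-models $M_0,M_1,M_2,M_3$ such that $M_0\subseteq M_1\cap M_2$, $M_1\ind{M_0}M_2$, $M_3$ is a-prime over $M_1M_2$, $r\not\perp M_3$, $r\perp M_1$ and $r\perp M_2$. $T$ has {\em eni-DOP\/} if some eni-active class has a DOP witness, and {\em eni-NDOP\/} otherwise.}
\end{Definition}

\begin{Definition}{\em
$\Cone(x/A)$ is the set of classes $r$ such that, for every a-model $M\supseteq A$ with $x\ind{A}M$,
$$r\perp M\quad\hbox{and}\quad r\not\perp M[x]\ \hbox{for some choice of }M[x].\eqno(*)$$}
\end{Definition}

\begin{Lemma}\label{cone}
\begin{enumerate}
\item If $r\perp A$ and $r\not\perp Ax$, then $r\in\Cone(x/A)$.
\item If $A\subseteq B$ and $x\ind{A}B$, then $\Cone(x/A)\subseteq\Cone(x/B)$.
\item If $x\ind{A}y$, then $\Cone(x/A)\cap\Cone(y/A)=\emptyset$.
\item Suppose $r$ has no DOP witness with $A\subseteq M_0$. If $(*)$ holds for one a-model $M\supseteq A$ with $x\ind{A}M$, then $r\in\Cone(x/A)$.
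\end{enumerate}
\end{Lemma}

\bp (1) follows from Fact~\ref{facts}(1), and (2) is clear. For (3), take $M\ind{A}xy$ and note that $M[x]\ind{M}M[y]$.

For (4), let $M'\supseteq A$ be an a-model, and first assume $x\ind{A}MM'$. Choose an a-model $M^*\supseteq MM'$ with $x\ind{A}M^*$. The model $M[x]$ from $(*)$ is independent from $M^*$ over $M$. So $r\perp M^*$, and $M[x]$ extends to some $N^*=M^*[x]$. By uniqueness of a-prime models, $N^*$ is a-prime over $M^*\cup N'$ for some $N'=M'[x]$. Since $(M',M^*,N',N^*)$ is not a DOP witness, $r\not\perp N'$. So $(*)$ holds for $M'$. If we only know $x\ind{A}M'$, apply this twice, passing through an a-model $M''\supseteq A$ with $M''\ind{A}MM'x$. \ep

\begin{Definition}{\em
A sequence $(r_n)$ of classes {\em converges to $s$ via $(A,(x_n))$\/} if $A$ is finite, the $x_n$ are independent over $A$, each $\stp(x_n/A)$ has weight one and class $s$, and $r_n\in\Cone(x_n/A)$.}
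\end{Definition}

Convergence is preserved by automorphisms of $\C$ and by passing to subsequences. The terms of a convergent sequence are distinct, by Lemma~\ref{cone}(3).

\begin{Lemma}\label{limit}
Suppose $(r_n)$ converges to $s$ via $(A,(x_n))$. Suppose also that $A'$ is finite, $(y_n)$ is independent over $A'$, and $r_n\in\Cone(y_n/A')$. Then for almost all $n$ we have $x_n\ind{A}A'$ and $y_n\ind{A'}A$, and $x_n$ forks with $y_n$ over $AA'$. In particular, $s$ is a component of $\stp(y_n/A')$ for these $n$.
\end{Lemma}

\bp Combine Fact~\ref{facts}(8) with Lemma~\ref{cone}(2,3). \ep

\begin{Definition}{\em
A {\em splitting\/} of a class $s$ is a triple $(D,g,h)$ such that $D$ is finite, $g\ind{D}h$, $s\not\perp Dgh$, $s\perp Dg$ and $s\perp Dh$.}
\end{Definition}

If $D'\supseteq D$ is finite and $gh\ind{D}D'$, then $(D',g,h)$ is again a splitting of $s$.

\begin{Proposition}\label{split}
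If $T$ has eni-DOP, then some eni-active class has a splitting.
\end{Proposition}

\bp Suppose none has. Then whenever $M_1\ind{M_0}M_2$, an eni-active class that is non-orthogonal to the set $M_1M_2$ is non-orthogonal to $M_1$ or to $M_2$.

Choose an eni-active $r$, a DOP witness $(M_0,M_1,M_2,M_3)$ for it, and $b\in M_3$ with $r\not\perp M_1M_2b$, so that $\alpha=U(b/M_1M_2)$ is least. Put $A=M_1M_2$. Then $r\perp A$.

\claim{Claim.} $r$ has no DOP witness $(N_0,N_1,N_2,N_3)$ with $A\subseteq N_0$.

\bp Suppose it has. Choose a finite $A_0\subseteq A$ with $b\ind{A_0}A$ and $r\not\perp A_0b$. Choose a finite $F$ with $A_0\subseteq F\subseteq N_3$ and $r\not\perp F$. Let $b'\in N_3$ realize $\stp(b/F)$. Then $r\not\perp A_0b'$, so $b'\notin N_0$, and $U(b'/N_0)\le\alpha$. As $N_1N_2$ dominates $N_3$ over $N_0$, the tuple $b'$ forks with $N_1N_2$ over $N_0$. So $U(b'/N_1N_2)<\alpha$, contrary to minimality. \ep

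Take an a-model $M\supseteq A$ with $b\ind{A}M$. Then $r\perp M$ and $r\not\perp M[b]$. Write $M[b]=M[x_1\dots x_k]$, where the $x_i$ are independent and regular over $M$. By the Claim and induction on $k$, $r$ is non-orthogonal to some $M[x_i]$.

The class $s$ of $\tp(x_i/M)$ supports $r$, so it is eni-active. It is a component of $\stp(b/A)$, so $s\not\perp A$, and we may assume $s\not\perp M_1$. Let $p\in S(M_1)$ be regular of class $s$. Then $M[x_i]=M[x]$ for some $x$ realizing $p|M$. By the Claim and Lemma~\ref{cone}(4), $r\in\Cone(x/A)$. But $x\ind{M_1}M_2$, and $M_2$ dominates $M_3$ over $M_1$, so $x\ind{A}M_3$. Hence $r\perp M_3$, a contradiction. \ep

\section{$\lambda$-Borel completeness}

We use $\lambda$-Borel reductions as in Section~3 of \cite{LS}. They are maps between structures with universe $\lambda$ that preserve and reflect $\bfe$, and for which each atomic statement about the output is a $\lambda$-Boolean combination of atomic statements about the input. $T$ is {\em $\lambda$-Borel complete\/} if every invariant $\lambda$-Borel class reduces to its models. For $\lambda=\aleph_0$ this is Borel completeness in the sense of \cite{FS}.

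\begin{Definition}{\em
Let $\Sigma$ be a set of symbols $\sigma$ with arities $n(\sigma)\in\omega$. An {\em array\/} over a linear order $I$ is a family of possibly infinite tuples $c_{\sigma,u}$, for $\sigma\in\Sigma$ and $u\in[I]^{n(\sigma)}$. It is {\em indiscernible\/} if the type of its restriction to a finite subset of $I$ depends only on the size of that subset.}
\end{Definition}

An indiscernible array over an infinite order can be stretched to any linear order, uniquely up to an automorphism of $\C$. We regard it as defined over all linear orders at once.

We use the usual consequence of the Erd\H{o}s--Rado Theorem. If $\kappa$ is large enough, then from any array over $\kappa$ we can {\em extract\/} an indiscernible array, each of whose finite restrictions has the type of a restriction of the given one.

\begin{Definition}\label{marks}{\em
A {\em marking\/} of an indiscernible array consists of countably many of its symbols $\sigma$, whose entries $b_e$, for $e=(\sigma,u)$, are finite, together with types $q_\sigma(x,y)$. We require that each $q_e:=q_\sigma(x,b_e)$ be avoidable, and that over every $I$,
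$$q_e\perp b_{e'}\ \hbox{ for }e'\ne e,\qquad q_e\perp\stp(\{b_{e'}:e'\ne e\}/b_e).$$
We write $\R(I)$ for the set of classes of the types $q_e$ over $I$. For a model $M$, let $\R(M)$ be the set of classes of those conjugates of the $q_e$ that have their domain in $M$ and are omitted in $M$.}
\end{Definition}

\begin{Proposition}\label{EM}
A marked array can be enlarged by countably many symbols whose entries form, over each infinite $I$, a model $M(I)$ that contains every $b_e$ and satisfies $\R(M(I))=\R(I)$.
\end{Proposition}

\bp First, suppose $d$ is a tuple of entries over a finite $v\subseteq I$, in any indiscernible enlargement of the array, and $q\in S(d)$ is stationary and regular. We claim that the class of $q$ is in $\R(I)$ if and only if it is in $\R(v)$. Indeed, let $q\not\perp q_e$, where $e=(\sigma,u)$ and $u\not\subseteq v$. In a dense extension of $I$ there is $e'\neq e$ in the same position over $v$. Then $q\not\perp q_{e'}$, contradicting $q_e\perp b_{e'}$.

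We construct increasing enlargements, giving models $M_k(I)$ with
$$q_e\vdash q_e|M_k(I)\quad\hbox{for all }e.\eqno(**)$$
Fix a large $\kappa$. For each $e$ over $\kappa$, choose a model $N_e\supseteq b_e$ with $q_e\vdash q_e|N_e$, independent over $b_e$ from all the other $b_{e'}$ and $N_{e'}$. Let $X=\bigcup_eN_e$. The two conditions of Definition~\ref{marks} give $q_e\perp\tp(X/N_e)$, so $q_e\vdash q_e|X$. An $\ell$-constructible model $N$ over $X$ is dominated by $X$ over each $N_e$, so $q_e\vdash q_e|N$. Skolemize $N$, add symbols for the values of Skolem terms at the $b_e$, and extract. The result is a model $M_0(I)$. It satisfies $(**)$, because $(**)$ is a condition on the types of finite tuples.

Given $M_k$, consider the conjugates $q_\sigma(x,d)$, with $d$ from $M_k(\kappa)$, whose class is not in $\R(\kappa)$. Let $Y$ consist of independent realizations of their non-forking extensions to $M_k(\kappa)$. Let $N$ be $\ell$-constructible over $M_k(\kappa)Y$. By orthogonality and domination, $q_e\vdash q_e|N$ for all $e$. For each $\sigma$ and each pattern of entries $d$, add a symbol for the chosen realization. By the first paragraph, whether one was chosen depends only on the pattern. Close under Skolem functions for $N$ and extract, obtaining $M_{k+1}$.

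Let $M(I)=\bigcup_kM_k(I)$. It omits each $q_e$ by $(**)$. By the first paragraph, it realizes every conjugate whose class is not in $\R(I)$. \ep

Suppose $M(I)\cong M(J)$. Extend the isomorphism to an automorphism of $\C$ and replace the array over $I$ by its image. We may then assume $\R(I)=\R(J)$. So the following lemma reduces our task to recovering $I$ from $\R(I)$.

\begin{Lemma}\label{reduce}
Suppose that $M(I)\cong M(J)$ implies $I\cong J$ for countably infinite $I,J$. Then for every infinite $\lambda$, $T$ is $\lambda$-Borel complete and $I_{\infty,\aleph_0}(T,\lambda)=2^\lambda$.
\end{Lemma}

\bp Let $I$ have universe $\lambda$. The $\lambda$ elements of $M(I)$ are named by pairs $(\sigma,u)$. An atomic statement about names, equality included, is decided by finitely much of the order. List the names in type $\lambda$ and enumerate the least names of elements. This makes $I\mapsto M(I)$ a $\lambda$-Borel map.

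The hypothesis is a $\Pi^1_2$ statement about a real coding the construction. By Shoenfield's theorem it persists when $\lambda$ is collapsed to $\omega$. Two structures of size $\lambda$ are $\bfe$-equivalent exactly when they become isomorphic after the collapse. So $I\bfe J$ if and only if $M(I)\bfe M(J)$. Finally, Rast \cite{Rast}, extending \cite{FS}, proved that linear orders are $\lambda$-Borel complete and that there are $2^\lambda$ inequivalent ones of size $\lambda$. \ep

\section{The Borel completeness of superstable, eni-DOP theories}

We first choose a splitting of least rank. We then show that a grid of copies of it determines the combinatorial object indexing it. In the last subsection we code linear orders by such grids.

\begin{quotation}\noindent{\bf In this section, fix an eni-active class $s$ that has a splitting, and a splitting $(D,g,h)$ of $s$ with $U(h/D)$ least.}\end{quotation}

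\subsection{Minimal splittings}

\begin{Lemma}
$U(h/D)=\omega^\beta$ for some $\beta$.
\end{Lemma}

\bp Let $\omega^\beta$ be the last monomial of $U(h/D)$. Choose a finite $D'\supseteq D$ with $h\ind{D}D'$, and $h^*$ of rank $\omega^\beta$ over $D'$ that forks with $h$ over $D'$. We may take $D'h^*\ind{Dh}g$, so $s\perp D'h^*h$. If $s\perp D'gh^*$, then $(D'h^*,g,h)$ is a splitting of smaller rank. So $(D',g,h^*)$ is a splitting, and $U(h/D)\le\omega^\beta$. \ep

Call a splitting $(E,g',h')$ of a conjugate of $s$ {\em minimal\/} if $U(h'/E)=\omega^\beta$.

\begin{Lemma}\label{key}
Let $(E,g',h')$ be a minimal splitting of $t$. If $U(x/E)=\omega^\beta$ and $t\not\perp Ex$, then $x\ind{E}g'$ and $x\ind{E}h'$.
\end{Lemma}

\bp If $x$ forks with $g'$, then $U(x/Eg')<\omega^\beta=U(h'/Eg')$. So $x\ind{Eg'}h'$, and $t\not\perp Eg'$, a contradiction.

Suppose $x$ forks with $h'$, so $U(x/Eh')<\omega^\beta$. Choose a tuple $g_0$ from the canonical base of $\stp(xh'/Eg')$ with $xh'\ind{Eg_0}g'$. Then $g_0$ is definable from a finite Morley sequence $(x_ih_i:i<n)$ in this type. As $\bar h\ind{E}g'$,
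$$U(g_0/E)=U(g_0/E\bar h)\le U(\bar x/E\bar h)<\omega^\beta.$$
Since $x\ind{Eg_0h'}g'$, Fact~\ref{facts}(1) gives $t\not\perp Eg_0h'$. As $g_0\in\acl(Eg')$, the triple $(E,h',g_0)$ is a splitting of $t$. This contradicts minimality. \ep

\begin{Lemma}\label{two}
Let $E$ be finite, $U(x/E)=\omega^\beta$, and let $W$ be a set of tuples independent over $E$. For $l=1,2$, let $W_l\subseteq W$ have at most two members, and let $t_l$ satisfy $t_l\perp E$, $t_l\not\perp Ex$ and $t_l\not\perp EW_l$. Whenever $|W_l|=2$, assume that $W_1\ne W_2$ and that $W_l$ forms a minimal splitting of $t_l$ over $E$. Then $W_1=W_2$ is a singleton.
\end{Lemma}

\bp The tuple $x$ forks over $E$ with each $W_l$. As it has weight one, there is $w\in W_1\cap W_2$. Suppose $|W_1|=2$. By Lemma~\ref{key}, $x\ind{E}w$. So over $Ew$, the tuple $x$ has weight one and forks with both $W_1\setminus\{w\}$ and $W_2\setminus\{w\}$. This is impossible, as these sets are disjoint. The case $|W_2|=2$ is symmetric. \ep

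\subsection{Recovering a complex from a grid}

A {\em complex\/} $K$ is a family of finite subsets, called faces, of an infinite set. We require it to be closed under subsets and to contain all sets of size three. It has an associated bipartite graph. The {\em rows\/} are the points of $K$. The {\em columns\/} are the pairs $(F,n)$, where $F$ is a face with $|F|\ge2$ and $n\in\omega$, and $(F,n)$ is adjacent to the members of $F$. So columns have finite degree, and a finite set of rows is a face if and only if it has infinitely many common neighbors.

\begin{Definition}{\em
A {\em grid\/} on $K$ consists of a finite set $D$, $D$-independent tuples $a_v$ indexed by the vertices, tuples $b_e$ indexed by the edges, and a type $p(x,y)$, such that:
\begin{enumerate}
\item for each edge $e=(i,j)$, the type $p(x,b_e)$ is stationary and regular, and $(D,a_i,a_j)$ is a minimal splitting of its class $s_e$;
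\item for any rows $i\ne i'$, the tuples $b_{ij}b_{i'j}$, for $j$ a common neighbor, form an indiscernible set.
\end{enumerate}}
\end{Definition}

By Fact~\ref{facts}(1), distinct edges have distinct classes.

\begin{Proposition}\label{grid}
Suppose we have grids on $K$ and $K'$ whose sets of classes $\{s_e\}$ and $\{s'_e\}$ have finite symmetric difference. Then $K\cong K'$.
\end{Proposition}

\bp Primes refer to the second grid. Define $\varphi$ on almost all edges by $s_e=s'_{\varphi(e)}$.

\claim{Claim 1.} Let $P$ be a face of $K$ with $|P|\ge 2$. There are an infinite set $J$ of common neighbors of $P$, and injections $u$ from $P$ to rows and $w$ from $J$ to columns, such that $\varphi(i,j)=(u(i),w(j))$ on $P\times J$.

\bp Choose $J$ so that $\varphi$ is defined on $P\times J$ and, for each $i\in P$, each end of $\varphi(i,j)$ is a constant or an injective function of $j$. Let $E$ consist of $DD'$, the $a_i$ for $i\in P$, and the $a'_v$ for the constant ends $v$. Let $W_{ij}$ be the set of $a'_v$ for $v$ a non-constant end of $\varphi(i,j)$.

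For almost all $j\in J$ we have $a_j\ind{D}E$ and $\bigcup_iW_{ij}\ind{D'}E$. For such $j$, the class $s_{ij}$ is orthogonal to $E$, but not to $Ea_j$ or to $EW_{ij}$. Apply Lemma~\ref{two} with $x=a_j$ to each pair from $P$. It shows that the sets $W_{ij}$, for $i\in P$, are all the same singleton $\{a'_{w(j)}\}$. The other end $u(i)$ of $\varphi(i,j)$ is constant. It has infinite degree, so it is a row. Both maps are injective because $\varphi$ is. \ep

\claim{Claim 2.} If $P=\{i,i'\}$, then the set $u(P)$ does not depend on the choice of $(J,u,w)$.

\bp Let $(J_1,u_1,w_1)$ be another choice. Let $E_1=D'a'_{u_1(i)}a'_{u_1(i')}$ and $E=E_1a'_{u(i)}a'_{u(i')}$. By superstability, almost all members of an indiscernible set have the same type over $E$. So there are $j\in J$, $k\in J_1$, and an automorphism over $E$ taking $b_{ij}b_{i'j}$ to $b_{ik}b_{i'k}$. Let $y$ be the image of $a'_{w(j)}$. Then $y\ind{D'}E$, and $(D',a'_{u(l)},y)$ is a minimal splitting of $s_{lk}$ for $l\in P$.

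On the other hand, put $x=a'_{w_1(k)}$. Then $s_{lk}\perp E_1$ and $s_{lk}\not\perp E_1x$. Let $W_l=\{y\}$ if $u(l)\in u_1(P)$, and $W_l=\{y,a'_{u(l)}\}$ otherwise. Lemma~\ref{two}, applied over $E_1$, shows that each $W_l$ is a singleton. So $u(P)=u_1(P)$. \ep

Write $\Phi(P)$ for this pair, and define $\Phi'$ from $\varphi^{-1}$ in the same way. The triple $(w(J),u^{-1},w^{-1})$ shows that $\Phi'\Phi(P)=P$. By symmetry, $\Phi$ and $\Phi'$ are inverse bijections.

By Claim~1 for triples, $\Phi$ sends intersecting pairs to intersecting pairs. So for a fixed $i$, the pairs $\Phi(\{i,i'\})$ form an infinite, pairwise intersecting family. Such a family has a unique common point $\pi(i)$. Define $\pi'$ likewise. Then $\pi'\pi(i)$ belongs to every pair $\{i,i'\}$, so it equals $i$. Hence $\pi$ is a bijection, and $\Phi(P)=\pi(P)$ for all pairs $P$.

If $P$ is any face with $|P|\ge2$ and $u$ is as in Claim~1, then $\pi(P)=u(P)$, which is a face. The same holds for $\pi^{-1}$. \ep

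\subsection{Coding linear orders}

\begin{Theorem}\label{dopthm}
If $T$ is countable and superstable with eni-DOP, then for every infinite $\lambda$, $T$ is $\lambda$-Borel complete and $I_{\infty,\aleph_0}(T,\lambda)=2^\lambda$.
\end{Theorem}

\bp Proposition~\ref{split} provides $s$ and $(D,g,h)$. Take an a-model $M_0\supseteq D$ with $gh\ind{D}M_0$. Let $M_1=M_0[g]$ and $M_2=M_0[h]$, and let $M_3$ be a-prime over $M_1M_2$. Then $s\perp M_1$ and $s\perp M_2$. Choose $b\in M_3$ and a stationary regular $p(x,b)$ in $s$, as follows.
\begin{itemize}
\item {\bf Case 1:} $s$ is eni. Take $p(x,b)$ avoidable.
\item {\bf Case 2:} $s$ is not eni. Using Lemma~\ref{support}(2), take $b$ so large that there are $c\ind{b}M_3$ of weight one and class $s$, and an avoidable $q(x,bc)\perp M_3$.
\end{itemize}
These properties survive enlarging $b$ inside $M_3$. Enlarge $D$ inside $M_0$, and choose $\hat g\in M_1$ containing $g$ and $\hat h\in M_2$ containing $h$, so that $b\ind{D\hat g\hat h}M_1M_2$ and $\hat g\hat h\ind{D}M_0$. Add $D\hat g\hat h$ to $b$. Now $b\ind{D\hat g}M_1$, and $h$ dominates $M_3$ over $M_1$. So the only component of $\stp(b/D\hat g)$ is the class of $\stp(h/D)$. Let $\cal F$ be the finite set of components of $\stp(b/D)$; it includes that class.

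For a large $\kappa$, choose $D$-independent tuples $\hat g_i,\hat h_i$ for $i<\kappa$. For $i<j$ choose $b_{ij}$ such that $\hat g_i\hat h_jb_{ij}$ realizes $\stp(\hat g\hat hb/D)$, with $b_{ij}$ independent from all the other tuples over $D\hat g_i\hat h_j$. In Case~2, add tuples $c_{ijn}$, for $n\in\omega$, such that $b_{ij}c_{ijn}$ realizes $\tp(bc)$ and $c_{ijn}$ is independent from everything else over $b_{ij}$. By extraction, with a symbol of arity zero for $\acl(D)$, we may assume this array is indiscernible.

For a linear order $I$, let $K(I)$ be the complex on $I\times 5$ generated by the sets of size three, the blocks $\{i\}\times5$, and the sets
$$\{(i,0),(i,1),(i,2),(i',3)\}\qquad(i<i').$$
The blocks are the faces of size five, and $i<i'$ if and only if some face has three points in the block of $i$ and one in the block of $i'$. So $K(I)$ determines $I$.

Each vertex of the graph of $K(I)$ is given by a finite subset of $I$ and one of countably many patterns. Order the vertices first by pattern, with rows before columns, and then lexicographically. Stretch our array to this order. Keep $\hat g_i$ for rows, $\hat h_j$ for columns, and $b_e,c_{en}$ for edges. The result is an indiscernible array over $I$. The copies of $g$, $h$ and $b$ in it form a grid on $K(I)$.

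In Case~1, mark the types $p(x,b_e)$. By Fact~\ref{facts}(1), $s_e\perp b_{e'}$ for $e'\ne e$. For the second condition, list the remaining vertex tuples and then the $b_{e'}$. The type of each over $b_e$ and its predecessors is based on a set orthogonal to $s_e$. So this is a marking, and $\R(I)=\{s_e\}$.

In Case~2, mark the types $q(x,b_ec_{en})$, whose classes we call $r_{en}$. Both conditions hold because $r_{en}\perp b_e$ and $c_{en}$ is independent from everything else over $b_e$. Let $L(I)$ be the set of limits of convergent sequences from $\R(I)$.

\claim{Claim.} In Case 2, $\{s_e\}\subseteq L(I)\subseteq\{s_e\}\cup\cal F$.

\bp The sequence $(r_{en})_n$ converges to $s_e$ via $(b_e,(c_{en}))$. Conversely, let $(r_{e_kn_k})_k$ converge to $t$. If some edge $e$ occurs infinitely often, then $t=s_e$ by Lemma~\ref{limit}. Otherwise, as columns have finite degree, we may assume that the $e_k$ are pairwise disjoint, or that any two share exactly a fixed row $i$. Let $A'$ be $D$ or $D\hat g_i$ accordingly. The tuples $y_k=b_{e_k}c_{e_kn_k}$ are independent over $A'$, and $r_{e_kn_k}\in\Cone(y_k/A')$. By Lemma~\ref{limit}, $t$ is a component of some $\stp(y_k/A')$. As $t\not\perp A'$, we have $t\ne s_{e_k}$. So $t$ is a component of $\stp(b_{e_k}/A')$, and $t\in\cal F$. \ep

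Let $M(I)$ be given by Proposition~\ref{EM}. If $M(I)\cong M(J)$, we may assume $\R(I)=\R(J)$. In either case Proposition~\ref{grid} applies, so $K(I)\cong K(J)$ and $I\cong J$. Now apply Lemma~\ref{reduce}. \ep

\section{Borel completeness of superstable, eni-deep theories}

Here we code a linear order by its tree of finite sequences, as in \cite{FS}.

\begin{Theorem}\label{deepthm}
If $T$ is countable, superstable and eni-deep, then for every infinite $\lambda$, $T$ is $\lambda$-Borel complete and $I_{\infty,\aleph_0}(T,\lambda)=2^\lambda$.
\end{Theorem}

\bp By Theorem~\ref{dopthm} we may assume eni-NDOP. Let $(s_k)$ witness that $T$ is eni-deep. Apply Lemma~\ref{support} repeatedly, moving the tail of the sequence each time. We obtain a-models $M_k$, finite $A_k\subseteq M_k$, and tuples $c_k,c_k^*$ such that:
\begin{itemize}
\item each of $c_k,c^*_k$ is independent from $M_k$ over $A_k$, with weight one and class $s_k$;
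\item $M_{k+1}=M_k[c_k]$ and $s_{k+1}\perp M_k$;
\item there is an avoidable $q_k\in S(A_kc^*_k)$, of eni class, with $q_k\perp M_k$.
\end{itemize}

Given $I$, we define a tree $S=S(I)$. Its {\em main nodes\/} are the elements of $(I\times\omega)^{<\omega}$. A main node $\eta$ projects to a sequence $\bar\imath(\eta)$ from $I$. Let $\ell(\eta)\geq1$ be an integer coding the length and the quantifier-free type of $\bar\imath(\eta)$. Give $\eta$ countably infinitely many further children, each the root of a copy of $\omega^{\le\ell(\eta)}$. Write $S_\nu$ for the set of nodes extending $\nu$.

Form an independent tree of a-models $(M_\eta:\eta\in S)$ as follows. If $\eta$ has length $k$ and is not a leaf, the chain of models up to $M_\eta$ is a copy of $M_0,\dots,M_k$. Let $A_\eta$ and $t_\eta$ be the copies of $A_k$ and $s_k$. For a child $\nu$ of $\eta$, let $M_\nu=M_\eta[c_\nu]$, where $c_\nu$ is a copy of $c_k^*$ if $\nu$ is a leaf and of $c_k$ otherwise. For a leaf $\nu$, let $t_\nu$ be the class of the copy of $q_k$ over $A_\eta c_\nu$.

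Thus $t_\nu\not\perp M_\nu$ and $t_\nu\perp M_\eta$ for every child $\nu$ of $\eta$. It follows that the classes $t_\nu$ are distinct. Types over models are stationary, so with uniform enumerations this is an indiscernible array over $I$. The copies of the $q_k$ at the leaves form a marking, because for a leaf $\nu$, the tuple $c_\nu$ is independent over $A_\eta$ from the data at all other leaves.

If $\nu$ is a child of $\eta$ and $\mu\in S_\nu$, then $c_\nu$ dominates $M_\mu$ over $M_\eta$. By Fact~\ref{facts}(5), eni-NDOP and Lemma~\ref{cone}(4),
$$t_\mu\in\Cone(c_\nu/A_\eta).$$
So if $\mu_n\in S_{\nu_n}$ for distinct children $\nu_n$ of $\eta$, then $(t_{\mu_n})$ converges to $t_\eta$.

\claim{Claim 1.} If $(t_{\mu_n})$ converges to $t$, then there is $\eta$ such that $t=t_\eta$ and a subsequence of $(\mu_n)$ lies above distinct children of $\eta$.

\bp Say it converges via $(A,(x_n))$. If a subsequence lies above distinct children of some $\eta$, then $t=t_\eta$ by Lemma~\ref{limit}. Otherwise there is an infinite branch, each of whose nodes has infinitely many $\mu_n$ above it. By superstability there are consecutive nodes $\eta,\nu$ on this branch with $A\ind{M_\eta}M_\nu$. Then $c_\nu\ind{A_\eta}A$. Choose $n$ with $\mu_n\in S_\nu$ and $x_n\ind{A}A_\eta c_\nu$. Then $t_{\mu_n}$ lies in both $\Cone(c_\nu/AA_\eta)$ and $\Cone(x_n/AA_\eta)$, contradicting Lemma~\ref{cone}(3). \ep

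Every node has a leaf above it. So $\{t_\eta:\eta\in S\}$ consists of $\R(I)$ and the limits of sequences from $\R(I)$.

Let $M(I)$ be given by Proposition~\ref{EM}, and suppose $M(I)\cong M(J)$ with $I,J$ countably infinite. We use primes for the objects over $J$, and assume $\R(I)=\R(J)$. Then $t_\eta=t'_{\varphi(\eta)}$ defines a bijection $\varphi:S\to S'$ that maps the leaves onto the leaves.

\claim{Claim 2.} If $\eta$ is not a leaf, then for almost all children $\nu$ of $\eta$ there is a child $\nu'$ of $\varphi(\eta)$ with $\varphi(S_\nu)=S'_{\nu'}$.

\bp Let $\nu_n$ be distinct children of $\eta$, and let $\mu_n,\rho_n\in S_{\nu_n}$. Apply Claim~1 twice in $S'$. On a subsequence, the $\varphi(\mu_n)$ lie above distinct children $\nu_n'$ of $\varphi(\eta)$, and the $\varphi(\rho_n)$ lie above distinct children $\nu''_n$. Work over $A_\eta A'_{\varphi(\eta)}$. By Lemma~\ref{limit}, for almost all $n$ in this subsequence, $c_{\nu_n}$ has weight one and forks with both $c'_{\nu_n'}$ and $c'_{\nu''_n}$. By Fact~\ref{facts}(8), $\nu'_n=\nu''_n$ for almost all of them.

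As $\mu_n$ and $\rho_n$ were arbitrary, almost every child $\nu$ satisfies $\varphi(S_\nu)\subseteq S'_{\nu'}$ for some child $\nu'$ of $\varphi(\eta)$. By Claim~1, the map $\nu\mapsto\nu'$ is finite-to-one. The same argument for $\varphi^{-1}$ now gives equality for almost all $\nu$. \ep

Give each node its foundation rank, with main nodes having rank $\infty$. A node has rank $n+1$ if and only if it is not a leaf and, for almost all of its children $\nu$, the largest rank in $S_\nu$ is $n$. By Claim~2 for $\varphi$ and $\varphi^{-1}$, and induction on $n$, the map $\varphi$ preserves ranks. So it maps main nodes onto main nodes. It also preserves $\ell$, since $\ell(\eta)$ is the only finite rank of infinitely many children of $\eta$.

In particular $\varphi$ preserves the lengths of main nodes. A main node $\nu$ is the unique shortest main node in $S_\nu$. So by Claim~2, $\varphi$ maps almost all main children of $\eta$ to children of $\varphi(\eta)$, and likewise for $\varphi^{-1}$. Each element of $I$ is represented by infinitely many children of $\eta$. Hence the pairs $(\bar\imath(\eta),\bar\imath(\varphi(\eta)))$ form a back-and-forth system, and $I\cong J$. Lemma~\ref{reduce} completes the proof. \ep

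\section{eni-NDOP and decompositions of models}

A definable group is {\em connected-by-finite\/} if it has a smallest definable subgroup of finite index. We say that $T$ satisfies {\em CF\/} if every group definable with parameters in $\C^{eq}$ is connected-by-finite.

A superstable group has no infinite descending chain of definable subgroups with infinite indices. So CF gives the descending chain condition on definable subgroups. In a stable theory every type-definable group is an intersection of definable groups. Hence under CF every type-definable group is definable.

\begin{Lemma}\label{finite}
Let $\{N_i\}$ be models independent over a common submodel $M$, and let $B=M\cup\bigcup_iN_i$. Let $t$ be orthogonal to $M$ and to each $N_i$. Then every finite $F$ is contained in a finite $F'\subseteq F\cup B$ with $t\perp\stp(B/F')$.
\end{Lemma}

\bp Choose a finite $D\subseteq M$ and tuples $g_i\in N_i$, almost all empty, with $F\ind{D\bar g}B$ and $\bar g\ind{D}M$. Let $F'=FD\bar g$. Then $M\ind{D}F'$, and each $N_i$ is independent over $Mg_i$ from $F'$ and the other $N_j$. So $B$ is reached from $F'$ by steps whose types are based on $M$ or on some $N_i$. \ep

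We use the binding group theorem in the following form \cite[Section 7.4]{Pillay}. Suppose a strong type $q$ over $B$ is internal to a partial type $\Pi$ over $B$, and its realizations are independent over $B$ from all tuples of realizations of $\Pi$. Then a type-definable group acts definably and transitively on $q(\C)$.

\begin{Proposition}[CF, eni-NDOP]\label{isolate}
Suppose that either
\begin{enumerate}
\item $B_0=M_1M_2$ for an independent triple $(M_0,M_1,M_2)$ of a-models; or
\item $B_0=Mx$, where $M$ is an a-model and $\tp(x/M)$ is regular and not eni-active.
\end{enumerate}
Then an a-prime model $N$ over $B_0$ is atomic over $B_0$.
\end{Proposition}

\bp In (2), put $M_0=M_1=M_2=M$. In both cases, an eni class non-orthogonal to $N$ is non-orthogonal to $M_1$ or to $M_2$.

We show by induction on $U(c/B)$ that if $\tp(dc/B_0)$ is a-isolated and $B=B_0d$, then $\tp(c/B)$ is isolated. We may assume $dc\in N$ and $c\notin\acl(B)$. Let $\omega^\beta$ be the last monomial of $U(c/B)$. Let $p$ be a type of rank $\omega^\beta$ non-orthogonal to $\stp(c/B)$, and let $t$ be its class. If $t\not\perp M_l$ for some $l\in\{1,2\}$, choose $p$ based and stationary on a finite $E\subseteq M_l$.

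The usual canonical base argument gives $c_0\in\acl(Bc)\setminus\acl(B)$ whose strong type over $B$ is internal to the $\acl(B)$-conjugates of $p$. These conjugates lie in $t$, and their forking extensions have rank $<\omega^\beta$. So by Fact~\ref{facts}(4), $t$ is the only component of $\stp(c_0/B)$. By induction $\tp(c/Bc_0)$ is isolated. It therefore suffices to isolate $\tp(c_0/B)$.

\claim{Case 1:} $t\not\perp M_l$. Then $\stp(c_0/B)$ is internal to $p|E$. A tuple of realizations of $p|E$ can be written as $\bar y\bar z$, where $\bar y$ is a Morley sequence in $p|B$ and $U(\bar z/B\bar y)<\omega^\beta$. As $B$ dominates $N$ over $M_l$, we have $c_0\ind{B}\bar y$. By Fact~\ref{facts}(4), $c_0\ind{B}\bar y\bar z$. So a type-definable group acts transitively on the realizations of $\stp(c_0/B)$. By CF this group is definable, hence so is the orbit. Thus $\tp(c_0/B)$ is isolated.

\claim{Case 2:} $t\perp M_1$ and $t\perp M_2$. Then $t$ is not eni. So it contains an always isolated regular type $p'$, which we may take based and stationary on a finite subset of $N$. Replace $c_0$ by a conjugate over $\acl(B)$ that is independent from $N$ over $B$. Let $y\in N[c_0]$ realize $p'|N$.

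By Lemma~\ref{finite}, there is a finite $F\subseteq N$, containing $d$, such that $c_0y\ind{F}N$, $p'$ is stationary on $F$, and $t\perp\stp(B/F)$. The only component of $\stp(c_0y/F)$ is $t$, so this type implies $\tp(c_0y/FB)$. Hence $\tp(Fyc_0/B_0)$ is a-isolated. Similarly $\tp(y/F)\vdash\tp(y/FB)$, so the latter is isolated. As $c_0$ forks with $y$ over $FB$, the inductive hypothesis shows that $\tp(c_0/FBy)$ is isolated. So $\tp(c_0/FB)$ is isolated. Since $c_0\ind{B}F$, so is $\tp(c_0/B)$. \ep

\begin{Fact}[{\cite[Theorem 1.2, Fact 2.5 and Lemma 2.6]{LU}}]\label{LUfact}
$T$ has NOTOP if and only if, for every independent triple $(M_0,M_1,M_2)$ of a-models, every a-isolated type over $M_1M_2$ is isolated. In that case there is a constructible model over every independent triple of models.
\end{Fact}

\begin{Corollary}\label{otop}
If $T$ is countable and superstable, satisfies CF, and has OTOP, then $T$ has eni-DOP. Hence it is $\lambda$-Borel complete for every infinite $\lambda$.
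\end{Corollary}

\bp Combine Proposition~\ref{isolate}(1), Fact~\ref{LUfact} and Theorem~\ref{dopthm}. \ep

Part (2) of the next corollary identifies the eni-active classes, under our hypotheses, with the family ${\bf P_e}$ of \cite{LU}.

\begin{Corollary}[CF, eni-NDOP]\label{dull}
\begin{enumerate}
\item If $M$ is a model, $\tp(x/M)$ is regular and not eni-active, and $x$ dominates $X\supseteq Mx$ over $M$, then $X$ is atomic over $Mx$.
\item A class $s$ is eni-active if and only if some stationary type of weight one and class $s$ is not always isolated.
\end{enumerate}
\end{Corollary}

\bp (1) Take an a-model $M^*\supseteq M$ with $M^*\ind{M}X$. Each tuple from $X$ lies in some $M^*[x]$, so it has an isolated type over $M^*x$. Now use the Open Mapping Theorem.

(2) Suppose $s$ is not eni-active. Let $\tp(c/M)$ have weight one and class $s$, with $M$ an a-model. Then $M[c]=M[x]$ for some $x$ with $\tp(x/M)$ regular and always isolated, and $\tp(c/Mx)$ is isolated. So $\tp(cx/F)$ is isolated for all large finite $F\subseteq M$. As $M$ can be chosen to contain any given finite set, $\tp(c/M)$ is always isolated.

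The converse is clear if $s$ is eni. Otherwise take $A,c,q$ from Lemma~\ref{support}(2), and let $y$ realize $q$. Then $\stp(cy/A)$ has weight one and class $s$. It is not isolated, because $q$ is not. \ep

Shelah and Buechler \cite{SB} write $M\subseteq_{na}N$ if $M\preceq N$ and every formula $\theta(x,a)$ over $M$ with a solution in $N\setminus M$ has one in $M\setminus\acl(a)$. We need the following from their work; see also \cite[Chapter 8]{Pillay} and \cite{HHL}.

\begin{Fact}\label{na}
\begin{enumerate}
\item Every countable subset of a model $N$ lies in a countable $M\subseteq_{na}N$. If $K\prec N$ properly, then $N$ realizes a regular type over $K$.
\item Suppose $M\subseteq_{na}N$ and $M\preceq K\preceq N$. If $N$ realizes a regular type over $K$ whose class $t$ is non-orthogonal to $M$, then there is $e\in N$ with $e\ind{M}K$ and $\tp(e/M)$ regular of class $t$.
\item If $M\subseteq_{na}N$ and $M\subseteq X\subseteq N$, then some $N'\subseteq_{na}N$ contains $X$ and is dominated by $X$ over $M$.
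\end{enumerate}
\end{Fact}

The next proof follows that of Theorem 5.7 of \cite{LS}; compare Theorem~1.3 of \cite{LU}.

\begin{Proposition}[CF, eni-NDOP]\label{decomp}
Let $M\subseteq_{na}N$, and let $X\subseteq N$ be a maximal $M$-independent set of realizations of regular types over $M$. For $x\in X$, let $N_x\supseteq Mx$ be a maximal subset of $N$ dominated by $x$ over $M$. Then each $N_x\subseteq_{na}N$, and $N$ is atomic over $B=M\cup\bigcup_xN_x$.
\end{Proposition}

\bp The first assertion follows from Fact~\ref{na}(3). The $N_x$ are independent over $M$. By Fact~\ref{LUfact}, we can adjoin them one at a time, taking a constructible model over a pair at each step. By Fact~\ref{facts}(7), this gives a submodel of $N$ that contains $B$ and is atomic over it. Let $K$ be a maximal such submodel, and suppose $K\ne N$. Choose $d\in N$ with $\tp(d/K)$ regular, of class $t$.

By Fact~\ref{na}(2) and the maximality of $X$, we have $t\perp M$. If $t\not\perp N_x$, the same fact gives $e\in N$ with $\tp(e/N_x)$ in $t$. Then $x$ dominates $N_xe$ over $M$, contrary to the choice of $N_x$. So $t\perp N_x$ for all $x$.

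\claim{Claim.} $t$ is not eni-active.

\bp First, let $(K_0,K_1,K_2)$ be an independent triple of models, let $\tp(c/K_1K_2)$ be isolated, and let $r\not\perp c$ be eni-active. Extend the triple freely to a triple $(K^*_0,K^*_1,K^*_2)$ of a-models. The set $K_1K_2$ has the Tarski--Vaught property in $K_1^*K_2^*$ \cite[Fact 2.2]{LU}. So the same formula isolates $\tp(c/K_1^*K_2^*)$. By eni-NDOP, $r\not\perp K^*_l$ for some $l\in\{1,2\}$. As $c\ind{K_l}K^*_l$, we get $r\not\perp K_l$.

Now $t\not\perp c$ for some $c$ whose type is isolated over $M$ and finitely many $N_x$. This $c$ lies in a model obtained from these by finitely many constructions over pairs. If $t$ were eni-active, induction would make it non-orthogonal to $M$ or to some $N_x$. \ep

By Corollary~\ref{dull}(2), $\tp(d/K)$ is always isolated. By Lemma~\ref{finite}, every finite subset of $K$ lies in a finite $F\subseteq K$ such that $\tp(d/F)$ is isolated and implies $\tp(d/FB)$. So $Kd$ is atomic over $B$.

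Choose a countable $K_0\preceq K$ with $d\ind{K_0}K$. By Corollary~\ref{dull}(1), a countable $\ell$-constructible model $K_1$ over $K_0d$ is atomic over $K_0d$. So we may take $K_1\preceq N$. Then $K_1\ind{K_0}K$, and a constructible model over $KK_1$ inside $N$ is atomic over $Kd$, hence over $B$. This contradicts the maximality of $K$. \ep

\section{Main gap modulo $L_{\infty,\aleph_0}$-equivalence}

If $T$ is not eni-deep, each eni-active class $s$ has an ordinal depth
$${\rm dp}(s)=\sup\{{\rm dp}(r)+1: r\hbox{ is eni-active and $s$ supports }r\}.$$

\begin{Lemma}[CF, eni-NDOP]\label{depth}
If $T$ is not eni-deep, then the depths are bounded by a countable ordinal.
\end{Lemma}

\bp Code a strong type over a finite set by $\tp(Ax)$, where $A$ enumerates the algebraic closure of that set. The codes form a standard Borel space, and the defining scheme of the type is a Borel function of its code.

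For a fixed $p\in S(A)$, the condition `$x$ realizes $p|Ay$' is closed in $\tp(xy/A)$. Non-orthogonality, failure of domination, and failure of regularity each assert the existence of tuples of given types that satisfy some conditions of this form and violate others. By compactness, these three notions are Borel. So is orthogonality of a type over $A'\supseteq A$ to $A$, which means orthogonality to its conjugate over an independent copy of $A'$.

A type has weight one and class $s$ if and only if it is non-algebraic and, after a finite non-forking extension, is dominated by a realization of a regular type in $s$. Hence supporting is analytic. By Corollary~\ref{dull}(2), so is being eni-active. Thus `$s$ supports a conjugate of $r$' is an analytic, well-founded relation on the codes of eni-active regular types. Such a relation has countable rank \cite[31.1]{Kechris}. \ep

\begin{Theorem}\label{gap}
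Let $T$ be countable and superstable, and suppose that every interpretable group is connected-by-finite. The following are equivalent.
\begin{enumerate}
\item $T$ is $\lambda$-Borel complete for every infinite $\lambda$.
\item $I_{\infty,\aleph_0}(T,\lambda)=2^\lambda$ for every infinite $\lambda$.
\item $T$ has at least $\beth_{\omega_1}$ pairwise $\bfe$-inequivalent models.
\item $T$ has eni-DOP or is eni-deep.
\end{enumerate}
\end{Theorem}

\bp Theorems~\ref{dopthm} and~\ref{deepthm} give $(4)\Rightarrow(1)$. Reducing linear orders to $T$ gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial.

Suppose (4) fails. For a countable model $M$ and $\delta<\omega_1$, let ${\cal K}(M,\delta)$ consist of the models $N$ with $M\subseteq_{na}N$ in which every eni-active regular type over $M$ that is realized has depth $<\delta$. We show by induction on $\delta$ that ${\cal K}(M,\delta)$ has at most $\beth_{\delta+2}$ members up to $\bfe$ over $M$.

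Given $N\in{\cal K}(M,\delta)$, take $X$ and the $N_x$ from Proposition~\ref{decomp}. If $\tp(x/M)$ is not eni-active, then $N_x$ is atomic over $Mx$. So its $\bfe$-class over $M$ is determined by $\tp(x/M)$.

Otherwise let $\gamma<\delta$ be the depth of $\tp(x/M)$, and choose a countable $M_x\subseteq_{na}N_x$ containing $Mx$. No element of $N_x\setminus M$ is independent from $x$ over $M$. So by Fact~\ref{na}(2), every regular type over $M_x$ realized in $N_x$ is orthogonal to $M$. Its class is therefore supported by that of $\tp(x/M)$. Hence $N_x\in{\cal K}(M_x,\gamma)$.

There are at most $2^{\aleph_0}$ possibilities for $M_x$ over $M$. By induction, the $N_x$ fall into a fixed set of at most $\beth_{\delta+1}$ equivalence classes over $M$. Record how often each class occurs, identifying all infinite values. Suppose $N$ and $N'$ have the same record, and collapse both to be countable. Their components can now be matched by isomorphisms over $M$. By independence, the union of these isomorphisms is elementary. By atomicity, it extends to an isomorphism of $N$ with $N'$. So $N\bfe N'$ over $M$, which completes the induction.

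Let $\delta<\omega_1$ exceed all depths, by Lemma~\ref{depth}. Every model lies in ${\cal K}(M,\delta)$ for some countable $M$. So $T$ has at most $\beth_{\delta+2}$ models up to $\bfe$, and (3) fails. \ep

In (1) one cannot use $\lambda=\aleph_0$ alone. Ulrich, Rast and Laskowski \cite{URL} give a Borel complete, $\aleph_0$-stable theory for which (4) fails. We finish by showing that the hypothesis on groups is needed.

\begin{Example}\label{example}{\em
Let $V\subseteq{\mathbb F}_2^\omega$ be the group of finitely supported sequences, and let $P_n$ say that the $n$th coordinate is $0$. Let $X$ be the tree $(\lambda+\lambda)^{<\omega}$ with its predecessor function. For a subtree $S\subseteq\lambda^{<\omega}$, let $M_S$ have sorts $V$, $X$, and a third sort that projects onto $X$. The fiber over $\eta$ is a copy of $V$ if $\eta\in S$, and of the coset $(1,1,\dots)+V$ otherwise. The fibers carry only the action of $V$ and the predicates $P_n$.

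The $M_S$ have a common theory $T$. It eliminates quantifiers once the root and the difference map on fibers are named. It is interpretable in the disjoint union of $V$ and $X$, so it is superstable.

Its regular classes are those of the generic types of $V$, of the type of a point in a new connected component of $X$, and of the types `a new child of $a$'. The last are always isolated, and the first two are non-orthogonal to $\emptyset$. So no eni class is supported by any class, and none has a DOP witness. Thus (4) fails.

However, $\eta\in S$ if and only if some point over $\eta$ satisfies every $P_n$. So $S\mapsto M_S$ is a $\lambda$-Borel reduction. Subtrees of $\lambda^{<\omega}$ are $\lambda$-Borel complete by Theorem~3.11 of \cite{LS}, so (1) holds.}
\end{Example}

\end{document}
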